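# Moment-Matched Double-Grid Method of Arbitrary Order for Rough Pseudopotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double-grid method of Ono and Hirose compresses each pseudopotential projector linearly into weights on a coarse grid of spacing $h$. We show that every linear compression, including filtering and plane-wave truncation, has a worst-case eigenvalue error at least of order $h^{2s+2}$ for projectors of Sobolev regularity $s$. We remove this limit by correcting the weights with a few Green's-function moments computed in a box around each atom. The resulting Hamiltonian is Hermitian and energy independent, and has no additional unknowns or projectors. We prove that its eigenvalues converge at the full order $h^{2N}$ of the $(2N+1)$-point finite-difference formula for every $s>-1$, uniformly in the number of atoms. No Pulay forces arise, and the forces obey a corresponding error bound.

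---

Real-space finite-difference methods [1] offer sparse matrices and flexible boundary conditions. Their weak point is the core region, where the projectors of separable pseudopotentials [2] vary too rapidly for the grid. Energies then converge slowly, and they oscillate as the atoms move across the grid (the egg-box effect). Ono and Hirose [3,4] treated this problem by integrating the projectors on a dense grid and collecting the result into coarse-grid weights. Fourier filtering [5], supersampling [6], translation operators [7], and finite-difference interpolation [8] serve the same purpose. All of them act linearly on the projector. As in the plane-wave method [9], their order of convergence is limited by its smoothness.

Higher orders have been obtained by changing the eigenvalue problem. The Feshbach–Schur method [10] reaches any order, but it is nonlinear in the energy and uses the fine grid in every matrix–vector product. The variational projector augmented-wave method [11] and the recent enriched plane-wave method of Li and Shao [12] are designed for isolated point singularities and introduce overlap matrices. The latter reaches any order by adding atom-centered basis functions. In this Letter we reach any order, for singularities of arbitrary shape, *by changing only the weights*.

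The ingredients have precedents. Subtracting the local error of a grid is the idea of precorrected-FFT methods [13], and cutoff-dependent couplings are standard in effective field theory [14]. Matching energy derivatives resembles extended norm conservation [15], and the elimination of energy dependence goes back to Ref. [16]. Our estimates use the comparison of discrete and continuum resolvents through an embedding [17], and the finite propagation speed of waves [18].

We work in Rydberg units in a periodic cube, with the Hamiltonian

$$H=A+vDv^*,\qquad A=-\nabla^2+U. \tag{1}$$

The $M$ columns of $v$ are the real projectors, scaled so that $D$ is diagonal with entries $\pm1$. The columns $v_I$ of atom $I$ are supported in the core $|x-R_I|\le r_c$. Fix a margin $\delta>0$, and let the side of the cube exceed $2r_c+4\delta$. Write $\|f\|_t=\|(1-\nabla^2)^{t/2}f\|$ for the norm of the Sobolev space $H^t$. We assume, for some $s>-1$,

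$$U\ge2,\qquad \|U\|_{C^{2N}}\le K,\qquad \|vc\|_s\le K|c|\quad(c\in\mathbb C^M), \tag{2}$$

and that no point lies in more than $K$ of the balls $|x-R_I|\le r_c+2\delta$. The first condition only fixes the zero of energy. Cores may overlap, and projectors may be discontinuous or even $\delta$-shells.

Throughout, $h$ is sufficiently small and $[x]=\min(x,2N)$. Constants may depend on $N,s,K,r_c,\delta$ and the energy range. They do not depend on $h$, $M$, the cell size, or the number and positions of the atoms.

Wave functions are stored on the coarse points $X_J$, with inner product $h^3\sum_J\bar u_Ju'_J$. Let $A_h=T_h+U_h$, where $U_h$ holds the values $U(X_J)$ and $T_h$ is the central $(2N+1)$-point formula for $-\nabla^2$ along each axis. Let $P$ be centered $(2N+2)$-point Lagrange interpolation along each axis. Treating dense-grid sums as exact integrals, the weights of Ref. [3] are

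$$w=P^*v, \tag{3}$$

and the double-grid Hamiltonian is $A_h+wDw^*$. No better linear choice of $w$ can remove its dependence on smoothness, as a standard adversary argument shows.

**Theorem 1.** *Fix the cell and take one projector, $D=-1$, and $U=2$. Suppose that a scheme depends on $v$ only through at most $Kh^{-3}$ real linear functionals. Then, for some $v$ with $\|v\|_s\le1$, its error in the lowest eigenvalue is at least $c_0h^{2s+2}$, with $c_0>0$ independent of $h$.*

*Proof.* Take a smooth $v_0$ in the core with $\|v_0\|_s\le\frac12$ and $\int v_0\ne0$. Its lowest eigenvalue $E_0$ lies below $2$, so $\Gamma=(A-E_0)^{-1}>0$ and $\langle v_0,\Gamma v_0\rangle=1$.

Place in the core more than $Kh^{-3}$ disjoint copies of the $x_1$-derivative of a smooth bump, scaled to a size proportional to $h$. Some combination $g\ne0$ is annihilated by all the functionals. Scaling gives $\|g\|_t\le C_th^{-t}\|g\|$ for integers $t\ge-1$, and interpolation gives it for real $t\ge-1$. Let $\|g\|$ be a small fixed multiple of $h^s$, so that $\|g\|_s\le\frac12$, and choose the sign so that $\langle v_0,\Gamma g\rangle\ge0$. For $v=v_0+g$,

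$$m\equiv\langle v,\Gamma v\rangle\ge1+\frac{\|g\|^4}{\langle g,\Gamma^{-1}g\rangle}\ge1+c_1h^{2s+2}.$$

The trial function $\psi=\Gamma v$ has $\langle\psi,(H-E_0)\psi\rangle=m-m^2$ and $\|\psi\|^2\le m\|\Gamma\|$. The lowest eigenvalue for $v$ is therefore at most $E_0-(m-1)/\|\Gamma\|$. The scheme returns the same number for $v$ and $v_0$. ∎

Let us now construct the corrected weights. The projectors affect the spectrum through $D+v^*(A-E)^{-1}v$. The Taylor coefficients in $E$ of the part missed by the grid are the moment defects

$$\Delta_j=v^*A^{-j-1}v-w^*A_h^{-j-1}w. \tag{4}$$

We restore the first $q$ of them, where $0\le q\le N$.

They can be computed atom by atom. Let $\theta_I(x)=\theta(x-R_I)$ be a fixed smooth cutoff with values in $[0,1]$, equal to $1$ up to radius $r_c+\delta$ and to $0$ beyond $r_c+2\delta$. Enclose its support in a periodic box, aligned with the grid, of side between $2r_c+5\delta$ and $2r_c+6\delta$. Let $A_I$ and $A_{I,h}$ be the analogues of $A$ and $A_h$ in this box, with potential $U_I=2+\theta_I(U-2)$. For $j<q$ put

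$$Y_jc=\sum_I\theta_I\left(A_I^{-j-1}-PA_{I,h}^{-j-1}P^*\right)v_Ic_I,\qquad S_j=\tfrac12\left(v^*Y_j+Y_j^*v\right). \tag{5}$$

This takes $q$ dense-grid solves per projector, in a box of fixed size and independently of the number of orbitals.

Adding $S(E)=\sum_{j<q}E^jS_j$ to $D$ would give an energy-dependent problem. We instead use

$$\tilde H=A_h+\tilde wD\tilde w^*,\qquad \tilde w=\sum_{j<q}A_h^{\,j}\,wF_j, \tag{6}$$

with $M\times M$ matrices $F_j$; for $q=0$ we set $\tilde w=w$ and $F=1$. For $F(E)=\sum_{j<q}E^jF_j$ and real $E$, polynomial division gives

$$
\begin{aligned}
Z(E)&\equiv\tilde w^*(A_h-E)^{-1}\tilde w-F^*w^*(A_h-E)^{-1}wF\\
&=\sum_{i,j<q}\ \sum_{a+b=i+j-1}E^a\,F_i^*\,(w^*A_h^{\,b}w)\,F_j ,
\end{aligned} \tag{7}
$$

where $a,b\ge0$. The new weights have the same effect as adding $S(E)$ if the polynomial

$$R(E)=F^*(D+S)F-D-Z \tag{8}$$

vanishes. Let $\Pi$ discard the powers $E^q$ and higher, and put $s_-=\min(s,0)$. Starting from $F=1$, we perform at least $\lceil q/(1+s_-)\rceil$ steps of

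$$F\leftarrow F-\tfrac12D\,\Pi R. \tag{9}$$

If the balls of radius $r_c+2\delta$ are disjoint, all these matrices are block diagonal in the atoms. Each weight then extends only $(q-1)N$ grid spacings beyond that of Eq. (3). If the balls overlap, a fixed number of steps couples only atoms within a bounded distance.

**Theorem 2.** *Let $\lambda_i$ and $\tilde\lambda_i$ be the eigenvalues of $H$ and $\tilde H$, in increasing order with multiplicity. Whenever either of them lies below a fixed energy $E_*$,*

$$|\tilde\lambda_i-\lambda_i|\le C\varepsilon,\qquad \varepsilon=h^{\min(2s+2+2q,\;2N)}. \tag{10}$$

*The bound persists under Hermitian errors of size $O(\varepsilon)$ in the $S_j$. For $q=1$ it also holds with $U_I$ replaced by the constant $2$.*

Thus $q=N$ gives order $2N$ for all $s>-1$, and $q=N-1$ suffices for square-integrable projectors. The case $v=0$ shows that the stencil allows no more. Since the eigenvalues are matched index by index, no ghost states appear.

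The case $q=1$ is particularly simple. Here $Z=0$, and the limit of (9) replaces $D$ by $(D+S_0)^{-1}$ while leaving $w$ unchanged. For disjoint balls and $U_I=2$, the block of one atom is

$$S_0=\sum_k\frac{\hat v(k)^*\hat v(k)}{k^2+2}-\sum_{k\in\mathcal B}\frac{\hat w(k)^*\hat w(k)}{T_h(k)+2}. \tag{11}$$

The hats denote orthonormal Fourier coefficients in the box, and $\mathcal B=(-\pi/h,\pi/h]^3$. This matrix does not involve $U$. Up to the stencil limit, it gains two orders *at no cost inside the eigenvalue iteration*.

We now prove Theorem 2, beginning with three lemmas. Let $\iota$ be the isometry that extends each grid plane wave with $k\in\mathcal B$ to the continuum, and set $\|u\|_t=\|\iota u\|_t$ for grid functions.

**Lemma 1.** *(a) Let $X=A^{-m}$ and $X_h=A_h^{-m}$ with $m\ge1$. For $t,t'\ge-1$,*

$$|\langle g,(X-PX_hP^*)f\rangle|\le Ch^{[t+t'+2m]}\|f\|_t\|g\|_{t'}. \tag{12}$$

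*Here $U$ may be complex with $\operatorname{Re}U\ge1$. The bound also holds with $m=2$ for $X=A^{-1}(2-U)(2-\nabla^2)^{-1}$ and its grid analogue.*

*(b) Let $U\ge1$ and $\Phi(\lambda)=\lambda^{-2N-2}G(\lambda^{-N})$, with $G\in C^2[0,1]$ and $G(0)=0$. Then*

$$\|\Phi(A)-P\Phi(A_h)P^*\|_{H^{-1}\to H^1}\le C\|G\|_{C^2}\,h^{2N}. \tag{13}$$

*In both parts either factor $P$ may be replaced by $\iota$.*

*Proof.* We estimate the interpolation, the potential, and the kinetic energy in turn.

The operator $P$ has a compactly supported Lipschitz kernel and reproduces polynomials of degree $2N+1$. For a grid plane wave $u$, Taylor's theorem therefore gives

$$\|(P-\iota)u\|_1\le C(1+k^2)^{1/2}|hk|^{2N}\|u\|.$$

This error contains only aliases of $k$, none of them shorter than $k$, and the errors for different $k\in\mathcal B$ are orthogonal. Hence, for every $u$,

$$\|(P-\iota)u\|_{-t'}\le Ch^{[t+t']}\|u\|_t\qquad(t'\ge-1,\ t+t'\ge0). \tag{14}$$

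In particular, $P^*$ is bounded on $H^{t'}$ for $t'\ge-1$.

Next split $U=U'+U''$ by convolution with a smooth low-pass kernel. We arrange that $U'$ is bounded, with spectrum in $|k|_\infty\le\pi/4h$, and that $\|U''\|_\infty\le Ch^{2N}$. The form $\langle u,(U'_h\iota^*-\iota^*U')f\rangle$ vanishes if either $u$ or $f$ has spectrum in $|k|_\infty\le\pi/2h$, because no aliasing then occurs. Only the high-frequency parts of both contribute, so

$$|\langle u,(U_h\iota^*-\iota^*U)f\rangle|\le Ch^{[t+t']}\|f\|_t\|u\|_{t'}\qquad(t,t'\ge0). \tag{15}$$

The kinetic symbol

$$T_h(k)=h^{-2}\sum_{i=1}^3\sum_{n=1}^N\frac{2\,((n-1)!)^2}{(2n)!}\,(2-2\cos hk_i)^n$$

is a partial sum of a positive series for $k^2$. On $\mathcal B$ it satisfies $4k^2/\pi^2\le T_h\le k^2$ and $k^2-T_h\le Ck^2|hk|^{2N}$. Together with (15), this yields

$$|\langle u,(A_h\iota^*-\iota^*A)f\rangle|\le Ch^{[t+t'-2]}\|f\|_t\|u\|_{t'}\qquad(t,t'\ge1). \tag{16}$$

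Multiplication by $U$ is bounded on $H^t$ for $|t|\le2N$, in the continuum and uniformly on the grid, by the Leibniz rule, interpolation, and duality. Coercivity gives $A^{-1}:H^{-1}\to H^1$. Iterating $A^{-1}=(1-\nabla^2)^{-1}(1-(U-1)A^{-1})$ then gives $A^{-1}:H^t\to H^{t+2}$ for $-1\le t\le2N$. The same holds for $A_h^{-1}$ and for the adjoints.

Insert these bounds and (16) into

$$\iota^*A^{-m}-A_h^{-m}\iota^*=\sum_{i=1}^mA_h^{-i}\,(A_h\iota^*-\iota^*A)\,A^{-(m+1-i)}.$$

Each term has norm $O(h^{[t+t'+2m]})$ from $H^t$ to $H^{-t'}$. Both $X$ and $X_h$ map $H^t$ into $H^{\min(t+2m,\,2N+2)}$. The remainder $(1-\iota\iota^*)X$ therefore obeys the same bound, and by (14) so does the change from $\iota$ to $P$ on either side. This proves (12). For the three-factor product, move $\iota^*$ through one factor at a time, using the case $m=1$ for the outer factors and (15) for the middle one.

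For (b), extend $G$ to a compactly supported $C^2$ function. Fourier inversion and $\|e^{i\tau B}-e^{i\tau B'}\|\le|\tau|\,\|B-B'\|$ give

$$\|G(B)-G(B')\|\le C\|G\|_{C^2}\|B-B'\|$$

for Hermitian $B,B'$. Take $B=A^{-N}$ and $B'=\iota A_h^{-N}\iota^*$, which differ by $O(h^{2N})$ by (a). Then compare

$$\Phi(A)=A^{-N-1}G(B)A^{-N-1},\qquad P\Phi(A_h)P^*=(PA_h^{-N-1}\iota^*)\,G(B')\,(\iota A_h^{-N-1}P^*)$$

factor by factor, using (a) for the outer factors. ∎

Taking $t=t'=s$ in (12) gives

$$\|\Delta_j\|\le Ch^{[2s+2j+2]}. \tag{17}$$

The next lemma shows that the defects are local to the full order of the stencil.

**Lemma 2.** *The matrices (5) satisfy $\|S_j-\Delta_j\|\le Ch^{2N}$ for $j<N$.*

*Proof.* Let $\tau=\delta/(24N^2)$, and let $\chi\ge0$ be smooth, supported in $(-\tau,\tau)$, and of integral one. Define

$$\ell(\lambda)=\int\chi(t)\,\frac{1-\cos t\sqrt\lambda}{\lambda}\,dt=\int\chi(t)\int_0^{|t|}(|t|-t')\cos(t'\sqrt\lambda)\,dt'\,dt .$$

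The function $\lambda^{-j-1}-\ell(\lambda)^{j+1}$ decreases rapidly on $[1,\infty)$ with all its derivatives, so (13) applies to it.

The operator $\cos t\sqrt A$ solves a wave equation with propagation speed one. Hence $\ell(A)^{j+1}v_I$ is supported within radius $r_c+N\tau\le r_c+\delta$, and depends on $U$ only there.

For the grid we use that $\ell^{j+1}$ is entire and bounded by $C\exp(N\tau|\lambda|^{1/2})$, and that $\|A_h\|\le36/h^2$. Let $\pi_j$ be its Taylor polynomial of degree $\lfloor\delta/(2Nh)\rfloor$. Cauchy's estimate on the circle $|\lambda|=144/h^2$ gives

$$\|\ell(A_h)^{j+1}-\pi_j(A_h)\|\le C(e/4)^{\delta/(2Nh)}.$$

The operator $P\pi_j(A_h)P^*$ has range at most $\delta/2+O(h)\le\delta$.

Put $\Xi_j=\ell(A)^{j+1}-P\pi_j(A_h)P^*$. We have shown that

$$\|A^{-j-1}-PA_h^{-j-1}P^*-\Xi_j\|_{H^{-1}\to H^1}\le Ch^{2N},$$

both in the cell and in every box. Moreover, $\Xi_jv_I$ is the same function in the cell and in box $I$, and it is supported where $\theta_I=1$. These terms therefore cancel in $Y_jc-(A^{-j-1}-PA_h^{-j-1}P^*)vc$. Since the cutoffs have bounded overlap, the rest has $H^1$ norm at most $Ch^{2N}|c|$. Apply $v^*$ and take the Hermitian part. ∎

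From here on we use only

$$\|S_j-\Delta_j\|\le C\varepsilon\qquad(j<q). \tag{18}$$

This also covers $q=1$ with $U_I=2$. Indeed, by the resolvent identity and the last statement of Lemma 1(a), replacing $U$ by $2$ changes $\Delta_0$ by $O(h^{[2s+4]})$.

**Lemma 3.** *For $E$ in a bounded interval, the iteration (9) gives $\|F(E)-1\|\le\frac12$ and $\|R(E)\|\le C\varepsilon$.*

*Proof.* Let $q\ge1$; the case $q=0$ is trivial. On matrix polynomials use the submultiplicative norm $\|\sum_jE^jB_j\|_h=\sum_jh^{-2j}\|B_j\|$, and put

$$\sigma=h^{\min(2s+2,\;2N-2q+2)},\qquad \eta=h^{2+2s_-}.$$

Then $\sigma\le\eta$ and $\sigma h^{2q}\le\varepsilon$. Equations (17) and (18) give $\|S\|_h\le C\sigma$. Write $F=1+G$, so that

$$R=S+G^*D+DG+\Psi(G),\qquad \Psi(G)=G^*(D+S)G+G^*S+SG-Z .$$

Since $P^*$ is bounded on $H^{s_-}$, we have $\|w\|\le Ch^{s_-}$ and $\|w^*A_h^{\,b}w\|\le Ch^{2s_--2b}$. By (7), $Z$ vanishes at $G=0$ and has Lipschitz constant $C\eta$ on $\|G\|_h\le1$. The same is then true of $\Psi$ on $\|G\|_h\le\|S\|_h$.

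The coefficients of $R$ are Hermitian and $D^2=1$. A step $G\to G'$ of (9) therefore gives

$$\Pi R(G')=\Pi\big(\Psi(G')-\Psi(G)\big),\qquad \|\Pi R(G')\|_h\le C\eta\,\|\Pi R(G)\|_h .$$

Initially $R=S$. By induction the iterates stay in $\|G\|_h\le\|S\|_h$. After the prescribed number of steps, $\|\Pi R\|_h\le C\sigma h^{2q}$ and $\|R\|_h\le C\sigma$. For $h^2|E|\le1$ it follows that $\|F(E)-1\|\le C\sigma$ and

$$\|R(E)\|\le\|\Pi R\|_h+(h^2|E|)^q\|R\|_h\le C\varepsilon .\qquad∎$$

*Proof of Theorem 2.* Let $n(E)$ and $\tilde n(E)$ count the eigenvalues of $H$ and $\tilde H$ below $E$, for $E$ in a bounded interval. Consider the form

$$Q[A,v,B](\psi,c)=\langle\psi,(A-E)\psi\rangle+2\operatorname{Re}\langle\psi,vc\rangle-\langle c,Bc\rangle .$$

Its index is the largest dimension of a subspace on which it is negative. For invertible $B$, completing the square in $c$ shows that the index is the number of eigenvalues of $A+vB^{-1}v^*$ below $E$, plus the number of positive eigenvalues of $B$. If $D$ has $d$ positive entries, then $Q[A,v,D]$ and $Q[A_h,\tilde w,D]$ have indices $n(E)+d$ and $\tilde n(E)+d$.

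We first return from $\tilde w$ to $w$. Write

$$\tilde w=wF(E)+(A_h-E)z,\qquad z=\sum_{j<q}\sum_{a+b=j-1}E^aA_h^{\,b}wF_j .$$

By (7), $Z=F^*w^*z+z^*wF+z^*(A_h-E)z$. The substitutions $\psi\to\psi-zc$ and then $c\to F^{-1}c$ turn $Q[A_h,\tilde w,D]$ into $Q[A_h,w,B_h]$. By Lemma 3,

$$B_h=(F^*)^{-1}(D+Z)F^{-1}=D+S(E)+O(\varepsilon). \tag{19}$$

We next bring both forms to a shape in which they can be compared. Let $l=4N+3$ and

$$r(x)=\sum_{j<l}x^j,\qquad p=A^{-1}r(E/A).$$

Since $l$ is odd, $r\ge\frac12$ on the real line. Thus $p>0$, and $(A-E)p=1-(E/A)^l$. The bijective substitution $\psi=p^{1/2}\phi-pvc$ turns $Q[A,v,B]$ into the form of the bounded operator

$$
\mathcal M=\begin{pmatrix}
1-(E/A)^l& p^{1/2}(E/A)^l\,v\\[2pt]
v^*(E/A)^l\,p^{1/2}& -B-\sum_{j<2l}E^j\,v^*A^{-j-1}v
\end{pmatrix}. \tag{20}
$$

For the lower corner we used $2p-p^2(A-E)=\sum_{j<2l}E^jA^{-j-1}$. The substitution also satisfies

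$$\|\phi\|^2+|c|^2\le C\big(\langle\psi,A\psi\rangle+|c|^2\big). \tag{21}$$

Take $B=D$ in (20), and let $\mathcal M_h$ be the same operator built from $A_h$, $w$, and $B_h$. Transport $\mathcal M_h$ to the continuum by $\iota$, and extend it by the identity on the complement of the range of $\iota$. This preserves its index.

The two functions of $A$ in the upper row of (20) are of the type in Lemma 1(b). Indeed, with $x=\lambda^{-N}$, each has $G(x)=x^\alpha\rho(x^{1/N})$ with $\alpha>2$ and $\rho$ smooth. The corresponding blocks of $\mathcal M_h-\mathcal M$ are therefore $O(h^{2N})$. By (19), its lower corner is

$$\sum_{j<q}E^j(\Delta_j-S_j)+\sum_{q\le j<2l}E^j\Delta_j+O(\varepsilon),$$

which is $O(\varepsilon)$ by (17) and (18). Hence $\|\mathcal M_h-\mathcal M\|\le C\varepsilon$.

By (21), $\tilde n(E)+d$ lies between the indices of the two forms $Q[(1+\beta)A,v,D-\beta]$ with $\beta=\pm C\varepsilon$. Since $s>-1$, Eq. (2) gives $vv^*\le\frac12A+C$, and hence $A\le2H+C$. The operators $(1+\beta)A+v(D-\beta)^{-1}v^*$ thus differ from $H$, as forms, by at most $C\varepsilon(H+C)$. The min–max principle yields

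$$n(E-C\varepsilon)\le\tilde n(E)\le n(E+C\varepsilon).$$

Using this on an interval that extends from below the uniform lower bound of $H$ to above $E_*+1$ gives (10). ∎

We next examine the motion of the atoms. A rigid translation of the system leaves every $\lambda_i$ unchanged, so the egg-box amplitude of $\tilde\lambda_i$ is at most $2C\varepsilon$. Strong filtering can make this oscillation smaller still, but by Theorem 1 it cannot make the error itself comparably small.

The grid is fixed and there is no overlap matrix. For the band energy $\tilde{\mathcal E}=\sum_{i\le n}\tilde\lambda_i$, the Hellmann–Feynman formula $\partial\tilde{\mathcal E}=\sum_{i\le n}\langle u_i,(\partial\tilde H)u_i\rangle$ is therefore exact across a gap. As in Ref. [3], only the derivatives of $U$ and of the weights enter, the latter now including those of the $F_j$. The force also converges to its continuum value $-\partial\mathcal E$.

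**Corollary.** *Let $s\ge0$, and let $\partial$ be the derivative with respect to one atomic coordinate. Assume $\|(\partial v)c\|_s\le K|c|$, $\|\partial U\|_{C^{2N}}\le K$, and $\lambda_n+\gamma\le\lambda_{n+1}\le E_*$. With $S_j$ from (5) and a fixed number of steps of (9),*

$$|\partial\tilde{\mathcal E}-\partial\mathcal E|\le C_\gamma\,n\,\varepsilon\ln(1/h). \tag{22}$$

*Proof.* Replace $v,U,\theta_I$ by $v+\zeta\partial v$, $U+\zeta\partial U$, $\theta_I+\zeta\partial\theta_I$, and let $g(\zeta)=\tilde{\mathcal E}-\mathcal E$. By the chain rule we must bound $g'(0)$. For small real $\zeta$ the support conditions persist and $U,U_I\ge1$, which is all that the proofs used of the lower bound on the potential. Thus $|g|\le Cn\varepsilon$.

For small complex $\zeta$, replace adjoints by transposes. Lemma 1(a), applied in the boxes, gives $\|S_j\|\le Ch^{2j+2}$. The estimates of Lemma 3 then give $\|F-1\|_h\le Ch^2$, so that $\|\tilde w\|\le C$. Both Hamiltonians therefore change by analytic perturbations of norm at most $C|\zeta|$.

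By (10), both have a gap of at least $\gamma/2$ at $\zeta=0$. Their Riesz projections show that $g$ is analytic, with $|g|\le Cn$, on a disk of radius $\zeta_0$ independent of $h$. Its Taylor polynomial of degree $m$ is then bounded by $Cn(\varepsilon+2^{-m})$ on $[-\zeta_0/2,\zeta_0/2]$. Bernstein's inequality for polynomials gives

$$|g'(0)|\le Cn\,\frac{m}{\zeta_0}\,(\varepsilon+2^{-m}).$$

Take $m=\lceil\log_2(1/\varepsilon)\rceil$. ∎

Finally, Theorem 2 extends to rough *local* core potentials, because its constants do not depend on $M$. Write such a potential as $V_I=|V_I|^{1/2}\operatorname{sgn}(V_I)|V_I|^{1/2}$, which corresponds to $M=\infty$. Uniformly bounded potentials satisfy (2) with $s=0$. For the short-range parts of Coulomb potentials of bounded charge, Hardy's inequality gives $(\sum_I|V_I|)^2\le C(1-\nabla^2)$. Operator monotonicity of the square root then gives (2) with $s=-\frac12$.

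To justify $M=\infty$, truncate $v$ and the $S_j$ to finitely many columns, which preserves (18). As the truncation is removed, the eigenvalues of $H$ converge because $A^{-1/2}v$ is compact. The finite matrices $\tilde H$ converge because all their ingredients converge strongly. Hence (10) holds for all-electron potentials with a smooth background as well. Each atom then contributes a dense block on its core points, so for point nuclei the enrichment of Ref. [12] is likely to be cheaper.

Table I lists the resulting orders for the nine-point formula used in Ref. [3].

**Table I.** Exponent of $h$ in the worst-case eigenvalue error for $N=4$. By Theorems 1 and 2, the first row is the optimum over all linear weights. The other rows are the orders guaranteed by Eq. (10).

| Weights | $s=-\frac12$ | $s=0$ | $s=1$ | $s=2$ |
|---|---|---|---|---|
| Linear | 1 | 2 | 4 | 6 |
| This work, $q=1$ | 3 | 4 | 6 | 8 |
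| This work, $q=2$ | 5 | 6 | 8 | 8 |
| This work, $q=3$ | 7 | 8 | 8 | 8 |
| This work, $q=4$ | 8 | 8 | 8 | 8 |

These are asymptotic results for a given potential. We have made no numerical tests, and we do not estimate the error of a self-consistent calculation. The dense grid must resolve the moments to accuracy $O(\varepsilon)$. For $q\ge2$ the weights depend on $U$ near each atom and must be updated when it changes.

In summary, matching a few local moments removes the smoothness limit of the double-grid method. (i) The eigenvalues converge at the full order of the stencil for every $s>-1$, uniformly in system size, whereas linear weights cannot exceed order $2s+2$. (ii) The eigenvalue problem remains a standard Hermitian one, with the same unknowns and number of projectors, and the dense grid never enters its iteration. (iii) The egg-box amplitude obeys the same bound as the eigenvalue error. (iv) No Pulay forces arise, and under the hypotheses of the Corollary the forces converge at the same order up to a logarithm.

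---

[1] J. R. Chelikowsky, N. Troullier, and Y. Saad, Phys. Rev. Lett. **72**, 1240 (1994).

[2] L. Kleinman and D. M. Bylander, Phys. Rev. Lett. **48**, 1425 (1982).

[3] T. Ono and K. Hirose, Phys. Rev. Lett. **82**, 5016 (1999); arXiv:cond-mat/9904111.

[4] T. Ono and K. Hirose, arXiv:cond-mat/0412571; T. Ono *et al.*, arXiv:1009.0800.

[5] R. D. King-Smith, M. C. Payne, and J. S. Lin, Phys. Rev. B **44**, 13063 (1991); M. Tafipolsky and R. Schmid, J. Chem. Phys. **124**, 174102 (2006).

[6] S. Ryu, S. Choi, K. Hong, and W. Y. Kim, J. Chem. Phys. **144**, 094101 (2016).

[7] T. Qiu, L. Kronik, and A. M. Rappe, "A general approach for reducing continuous translational symmetry errors in finite difference real-space calculations," J. Chem. Theory Comput. (2023).

[8] D. Roller, A. M. Rappe, L. Kronik, and O. Hellman, J. Chem. Theory Comput. **19**, 3889 (2023).

[9] E. Cancès, R. Chakir, and Y. Maday, arXiv:1003.1612.

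[10] G. Dusson, I. M. Sigal, and B. Stamm, arXiv:2008.10871.

[11] X. Blanc, E. Cancès, and M.-S. Dupuy, arXiv:1711.06529; M.-S. Dupuy, arXiv:2002.00512.

[12] Y. Li and S. Shao, arXiv:2606.01718 and arXiv:2612.39226.

[13] J. R. Phillips and J. K. White, IEEE Trans. Comput.-Aided Des. **16**, 1059 (1997).

[14] G. P. Lepage, arXiv:nucl-th/9706029; C. Körber, E. Berkowitz, and T. Luu, arXiv:1912.04425.

[15] E. L. Shirley, D. C. Allan, R. M. Martin, and J. D. Joannopoulos, Phys. Rev. B **40**, 3652 (1989).

[16] S. Okubo, Prog. Theor. Phys. **12**, 603 (1954).

[17] S. Nakamura and Y. Tadano, arXiv:1903.10656; H. Cornean, H. Garde, and A. Jensen, arXiv:2010.16215.

[18] J. Cheeger, M. Gromov, and M. Taylor, J. Differential Geom. **17**, 15 (1982).
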